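\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathrm{Flags}(\mathbb{C}^n)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\sw}{\leftrightarrow}

\begin{document}
\pagestyle{plain}

\title{A short proof of the Gorenstein criterion for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15; 14M05, 05E14}
\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of Woo and Yong's
characterization \cite{WY} of the Gorenstein Schubert varieties in the
complete flag variety.

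Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and let $B_-$ be the
group of invertible lower triangular matrices. For $w\in S_n$, let
$p_w\in\Fl$ be the flag with $F_r=\langle e_{w(1)},\ldots,e_{w(r)}\rangle$.
The {\bf Schubert variety} $X_w$ is the closure of the cell
$X_w^\circ=B_-\cdot p_w$; it has codimension $\ell(w)$. (Indexing conventions
are discussed in Section~\ref{sec:conv}.) It is normal \cite{RR} and
Cohen--Macaulay \cite{Ram85}. Its {\bf canonical sheaf} $\omega_{X_w}$ is
therefore the pushforward of the canonical bundle $\omega_U$ of its smooth
locus $U$, and $X_w$ is {\bf Gorenstein} exactly when $\omega_{X_w}$ is a line
bundle.

The criterion has two parts. The first concerns the {\bf descents} of $w$,
that is, the indices $d$ with $w(d)>w(d+1)$. Given a descent $d$, let
\[
\cdots<a_2<a_1<a_0=d \qquad\mbox{and}\qquad d+1=b_0<b_1<b_2<\cdots
\]
be the positions of the right-to-left minima of $w(1)\cdots w(d)$ and of the
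left-to-right maxima of $w(d+1)\cdots w(n)$, respectively. These entries form
a subword
\[
v_d(w)=\cdots w(a_1)\,w(a_0)\mid w(b_0)\,w(b_1)\cdots
\]
whose two halves are increasing. Read its entries from smallest to largest,
taking a unit step up for each $w(a_p)$ and a unit step right for each
$w(b_q)$. The resulting path crosses a rectangle from lower left to upper
right and is the lower border of a partition $\lambda_d$, which is called
$\lambda(\widetilde v_d(w))$ in \cite{WY}. An {\bf inner corner} is a point
where an up step is followed by a right step, and its {\bf distance} is the sum
of its distances to the top and left sides of the rectangle. Thus the inner
corners lie on one antidiagonal if and only if they all have the same
distance. When they do, call that distance $\II_d$. Put $\II_d=0$ if
$\lambda_d$ has no inner corner or if $d$ is not a descent.

The second part concerns patterns. Write $w(i\sw j)$ for $w$ with the entries
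in positions $i<j$ exchanged. This permutation {\bf covers} $w$ in Bruhat order
if $w(i)<w(j)$ and no position between $i$ and $j$ holds a value between
$w(i)$ and $w(j)$. An {\bf occurrence} in $w$ of a pattern $\pi\in S_5$ is a
list of positions $i_1<\cdots<i_5$ whose entries are in the same relative order
as those of $\pi$. It satisfies the {\bf Bruhat restriction} $(r\sw s)$ if
$w(i_r\sw i_s)$ covers $w$.

\begin{Theorem}[Woo--Yong]\label{thm:main}
For $w\in S_n$, the variety $X_w$ is Gorenstein if and only if both of the
following hold.
\begin{itemize}
\item[(I)] For every descent $d$, the inner corners of $\lambda_d$ lie on one
antidiagonal.
\item[(II)] No occurrence of $31524$ in $w$ satisfies both $(1\sw5)$ and
$(2\sw3)$, and no occurrence of $24153$ satisfies both $(1\sw5)$ and $(3\sw4)$.
\end{itemize}
\end{Theorem}

\begin{Example}\label{ex:one}
For $w=25143$ we have $v_2(w)=25\mid14$ and $v_4(w)=14\mid3$. Each gives a
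single inner corner, with $\II_2=2$ and $\II_4=1$. Condition (II) also holds,
so $X_w$ is Gorenstein. For $w=13425$, the subword $v_3(w)=134\mid25$ gives
inner corners of distances $2$ and $1$, so $X_w$ is not Gorenstein.
\end{Example}

The proof also yields the second theorem of \cite{WY}. Let $\mathcal{Q}_r$ be
the bundle on $\Fl$ with fiber $\C^n/F_r$. Its determinant is the Borel--Weil
line bundle written $\LL_{\Lambda_{n-r}}$ there.

\begin{Theorem}[Woo--Yong]\label{thm:second}
If $X_w$ is Gorenstein, then
$\omega_{X_w}\cong\bigotimes_{r=1}^{n-1}(\det\mathcal{Q}_r)^{\otimes(\II_r-2)}\big|_{X_w}$.
\end{Theorem}

Woo and Yong first reduce Theorem~\ref{thm:main} to a system of linear
equations, by an argument they credit to Brion, Knutson and Kumar, and then
solve the system by induction. We keep this outline and simplify both steps.

Their reduction rests on Ramanathan's formula for the canonical sheaf
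\cite{Ram87}, Mathieu's theorem on the Picard group \cite{Mathieu}, and Monk's
formula \cite{Monk} in the Chow ring. We use none of these. One count of
weights gives the degree of $\omega_U$ on a curve attached to each Bruhat
cover, and it follows that $X_w$ is Gorenstein exactly when a certain poset on
$\{1,\ldots,n\}$ has a rank function. Computing degrees on invariant curves
from weights is a standard technique; see Fulton and Woodward \cite{FW}. The
numbers obtained are the known coefficients of the anticanonical divisor
\cite[Section~2.2]{Brion}. The Hasse diagram of the poset is the graph that
Bousquet-M\'elou and Butler \cite{BMB} used to study factoriality.

Their induction examines the entries between the ends of a cover and selects
two that are extremal in \emph{value}. This leads to four cases, the last of
which needs three further claims about the arrangement of the remaining
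entries. We instead look for a low entry and a high entry that are adjacent in
\emph{position}. There are then two cases, and they are direct applications of
(II) and of (I). The formula for the solution, the induction parameter, and in
substance the necessity argument are those of \cite{WY}. The fact that the $1$
and the $5$ in (II) may be taken adjacent is due to \'Ulfarsson \cite{Ulf}, who
used it to restate Theorem~\ref{thm:main}. Here adjacency drives the proof,
and his result is not assumed.

Among later developments, Li, Rietsch and Yang \cite{LRY} give a
linear-algebraic Gorenstein criterion in all simply laced types, and Dou
\cite{Dou} determines the non-Gorenstein locus of $X_w$ by a much longer study
of local class groups. We do not use these results.

Section~2 contains the proofs, and Section~3 a few remarks.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:second}}

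Define a partial order $P_w$ on the positions $1,\ldots,n$ by
\[
i\prec j \quad\Longleftrightarrow\quad i<j \mbox{ and } w(i)<w(j).
\]
Write $i\lessdot j$ for its cover relations, so that $i\lessdot j$ means
precisely that $w(i\sw j)$ covers $w$. A {\bf rank function} on $P_w$ is a map
$h:\{1,\ldots,n\}\to\Z$ such that $h(j)-h(i)=1$ whenever $i\lessdot j$.
Minimal elements need not have equal rank.

\subsection{From geometry to rank functions}

Apart from normality and the Cohen--Macaulay property, we need only the
following textbook facts about Schubert varieties; see
\cite[Chapter~10 and Appendix~B]{Fulton} or \cite[Section~1]{Brion}. Let $L_k$
be the line bundle on $\Fl$ with fiber $F_k/F_{k-1}$, and for
$m:\{1,\ldots,n\}\to\Z$ put $\LL(m)=\bigotimes_k L_k^{\otimes m(k)}$.

\begin{itemize}
\item[(A)] The cell $X_w^\circ$ is an affine space with coordinates $x_{ab}$
for $a\prec b$. The flag with given coordinates is spanned by the successive
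vectors $e_{w(a)}+\sum_{b\succ a}x_{ab}\,e_{w(b)}$, for $a=1,\ldots,n$. In
particular, $\mathrm{diag}(t_1,\ldots,t_n)$ multiplies the entry $x_{ab}$ by
$t_{w(b)}/t_{w(a)}$. The boundary $X_w\setminus X_w^\circ$ is the union of the
divisors $X_{w(i\sw j)}$ with $i\lessdot j$.
\item[(B)] The classes $c_1(L_k)$ generate $H^2(\Fl,\Z)$. This group surjects
onto $H^2(X_w,\Z)$, because $X_w$ is a closed union of cells in a paving of
$\Fl$ by affine spaces.
\end{itemize}

For a cover $i\lessdot j$, let $C_{ij}\subseteq X_w$ be the closure of the
$x_{ij}$-axis of $X_w^\circ$.

\begin{Lemma}\label{lem:curve}
The curve $C_{ij}\cong\PP^1$ lies in the smooth locus $U$. It meets
$X_{w(i\sw j)}$ transversally in one point and meets no other boundary
divisor. Moreover,
\[
\deg\LL(m)\big|_{C_{ij}}=m(j)-m(i)
\qquad\mbox{and}\qquad
\deg\omega_U^{-1}\big|_{C_{ij}}=j-i+1 .
\]
\end{Lemma}

\begin{proof}
Put $C=C_{ij}$ and $v=w(i\sw j)$. The curve $C$ is a copy of the $\PP^1$ of
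lines $\langle e_{w(i)}+x\,e_{w(j)}\rangle$, with $p_w$ at $x=0$ and $p_v$ at
$x=\infty$. On $C$, the bundle $L_i$ is $\OO(-1)$, the bundle $L_j$ is
$\OO(1)$, and every other $L_k$ is trivialized by $e_{w(k)}$. This gives the
first degree.

The only point of $C$ outside $X_w^\circ$ is $p_v$. Its $B_-$-orbit has
codimension one in $X_w$. Hence $p_v$ lies on no boundary divisor but $X_v$,
and it lies outside the singular locus, which is $B_-$-stable and, by
normality, of codimension at least two. By (A), the diagonal torus acts on
$T_{p_v}X_v$ through characters $t_r/t_s$ with $r>s$. It acts on $T_{p_v}C$
through $t_{w(i)}/t_{w(j)}$, which is not of this form. So the intersection is
transversal:
\begin{equation}\label{eqn:split}
T_{p_v}X_w=T_{p_v}X_v\oplus T_{p_v}C .
\end{equation}

Now put $c=w(j)$, and let $\C^*$ scale $e_c$ and fix the other basis vectors.
It acts on $C$ by $x\mapsto tx$. The degree of an equivariant line bundle on
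$C$ is the weight of its fiber at $0$ minus the weight of its fiber at
$\infty$. (This is clear for $\OO(-1)$, and every equivariant line bundle is a
power of $\OO(-1)$ twisted by a character.) If $u\in S_n$ has the entry $c$ in
position $k$, then by (A) the weight of $\det T_{p_u}X_u$ is
\[
\#\{a<k: u(a)<c\}-\#\{b>k:u(b)>c\}=(k-1)-(n-c),
\]
as one sees by adding $\#\{a<k:u(a)>c\}$ to both counts. We have $k=j$ for
$u=w$ and $k=i$ for $u=v$, and $T_{p_v}C$ has weight $-1$. By
(\ref{eqn:split}), the weight of $\omega_U^{-1}=\det TU$ at $p_w$ therefore
exceeds its weight at $p_v$ by $j-i+1$.
\end{proof}

\begin{Proposition}\label{prop:rank}
The variety $X_w$ is Gorenstein if and only if $P_w$ has a rank function. If
$h$ is one, then $\omega_{X_w}\cong\LL(m)^{-1}\big|_{X_w}$, where
$m(k)=k+h(k)$.
\end{Proposition}

\begin{proof}
Suppose $\omega_{X_w}$ is a line bundle. By (B), its inverse has the same
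first Chern class as some $\LL(m)|_{X_w}$. Taking degrees on $C_{ij}$ gives
$m(j)-m(i)=j-i+1$ for every cover $i\lessdot j$. Hence $h(k)=m(k)-k$ is a rank
function.

Conversely, let $h$ be a rank function and $m(k)=k+h(k)$. The line bundle
$N=\omega_U\otimes\LL(m)|_U$ is trivial on the affine space $X_w^\circ$, so it
is the bundle of a divisor $\sum_{i\lessdot j}c_{ij}\,(X_{w(i\sw j)}\cap U)$.
By Lemma~\ref{lem:curve},
\[
c_{ij}=\deg N\big|_{C_{ij}}=h(j)-h(i)-1=0 .
\]
Thus $\omega_U\cong\LL(m)^{-1}|_U$. Since $X_w$ is normal, pushing forward
gives $\omega_{X_w}\cong\LL(m)^{-1}|_{X_w}$.
\end{proof}

\subsection{Inner corners as covers, and two identities}

\begin{Lemma}\label{lem:corner}
Let $d$ be a descent. Then $\cdots\lessdot a_1\lessdot a_0$ and
$b_0\lessdot b_1\lessdot\cdots$, and the distances of the inner corners of
$\lambda_d$ are exactly the numbers $p+q$ for which $a_p\lessdot b_q$.
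\end{Lemma}

\begin{proof}
The entries in positions $a_p+1,\ldots,d$ all exceed $w(a_p)$, and the
smallest of them is $w(a_{p-1})$. The entries in positions $d+1,\ldots,b_q-1$
are all less than $w(b_q)$, and the largest of them is $w(b_{q-1})$. This gives
the first claim. It also shows that $a_p\lessdot b_q$ if and only if
\[
w(b_{q-1})<w(a_p)<w(b_q)<w(a_{p-1}),
\]
where terms with index $-1$ are omitted. These inequalities say that the up
step for $w(a_p)$ is immediately followed by the right step for $w(b_q)$. That
corner has $p$ up steps after it and $q$ right steps before it, so its
distance is $p+q$.
\end{proof}

For any function $h$ on positions, write $\delta(i,j)=h(j)-h(i)$. Both
directions of Theorem~\ref{thm:main} come from the identities
\begin{align}
\delta(i,j)+\delta(k,l)&=\delta(i,l)+\delta(k,j),\label{eqn:cross}\\
\delta(a_p,b_q)&=\delta(a_p,a_0)+\delta(d,d+1)+\delta(b_0,b_q).\label{eqn:chain}
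\end{align}

\subsection{Necessity of (I) and (II)}

Suppose $X_w$ is Gorenstein, and let $h$ be a rank function on $P_w$.

If $d$ is a descent and $a_p\lessdot b_q$, then (\ref{eqn:chain}) reads
$1=p+\delta(d,d+1)+q$. So $p+q$ depends only on $d$, and (I) follows from
Lemma~\ref{lem:corner}.

Suppose there is an occurrence forbidden by (II). Let $i$ and $j$ be its first
and last positions, $k$ and $l$ the positions of its $1$ and its $5$, and $x$
the remaining position. For either pattern, the restrictions say that
$i\lessdot j$ and $k\lessdot l$, so the left side of (\ref{eqn:cross}) is $2$.
But $31524$ gives $i\prec l$ and $k\prec x\prec j$, while $24153$ gives
$i\prec x\prec l$ and $k\prec j$. Since $h$ is strictly increasing along
$\prec$, the right side is at least $3$, a contradiction.

\subsection{Sufficiency of (I) and (II)}\label{sec:suff}

Assume (I) and (II). Define $h$ by $h(1)=0$ and
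\begin{equation}\label{eqn:h}
\delta(r,r+1)=1-\II_r\qquad(1\le r<n).
\end{equation}
We show by induction on $j-i$ that $\delta(i,j)=1$ for every cover
$i\lessdot j$. If $j=i+1$, then $i$ is not a descent, and this is
(\ref{eqn:h}).

Let $j>i+1$. Every position $x$ with $i<x<j$ is either {\bf low}, meaning
$w(x)<w(i)$, or {\bf high}, meaning $w(x)>w(j)$. Either some low position is
immediately followed by a high one, or all the high positions precede all the
low ones.

\medskip
\noindent\emph{Case 1: $k$ is low and $l=k+1$ is high.}
Then $k\lessdot l$, since these positions are adjacent. Also $k\prec j$ and
$i\prec l$, and (II) forces both of these to be covers:
\begin{itemize}
\item if $k\prec x\prec j$, then $x$ is low, so $x>l$, and $(i,k,l,x,j)$ is a
forbidden $31524$;
\item if $i\prec x\prec l$, then $x$ is high, so $x<k$, and $(i,x,k,l,j)$ is a
forbidden $24153$.
\end{itemize}
By induction $\delta(k,l)=\delta(k,j)=\delta(i,l)=1$, so (\ref{eqn:cross})
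gives $\delta(i,j)=1$.

\medskip
\noindent\emph{Case 2: for some $d$ with $i\le d<j$, the positions
$i+1,\ldots,d$ are high and the positions $d+1,\ldots,j-1$ are low.}
At least one of these two ranges is nonempty, so $d$ is a descent. Now $w(i)$
is the smallest of $w(i),\ldots,w(d)$, and $w(j)$ is the largest of
$w(d+1),\ldots,w(j)$. In other words, $i=a_p$ and $j=b_q$ for some $p$ and
$q$. By Lemma~\ref{lem:corner} and (I), we have $p+q=\II_d$. The induction
hypothesis applies to each cover in the chains $a_p\lessdot\cdots\lessdot a_0$
and $b_0\lessdot\cdots\lessdot b_q$, so (\ref{eqn:chain}) gives
\[
\delta(i,j)=p+(1-\II_d)+q=1 .
\]

Hence $h$ is a rank function, and $X_w$ is Gorenstein by
Proposition~\ref{prop:rank}. This proves Theorem~\ref{thm:main}. \qed

\subsection{Deduction of Theorem~\ref{thm:second}}

If $X_w$ is Gorenstein, then (I) and (II) hold, so (\ref{eqn:h}) defines a rank
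function. The function $m$ of Proposition~\ref{prop:rank} then satisfies
$m(r+1)-m(r)=2-\II_r$. Since
$\det\mathcal{Q}_r\cong L_{r+1}\otimes\cdots\otimes L_n$ and
$L_1\otimes\cdots\otimes L_n$ is trivial, we obtain
$\LL(m)^{-1}\cong\bigotimes_{r}(\det\mathcal{Q}_r)^{\otimes(\II_r-2)}$. \qed

\section{Remarks and Applications}

\subsection{Inverses and conventions}\label{sec:conv}
The map $i\mapsto w(i)$ is an isomorphism from $P_w$ to $P_{w^{-1}}$. By
Proposition~\ref{prop:rank}, $X_w$ is therefore Gorenstein if and only if
$X_{w^{-1}}$ is. Our indexing is the one used in the divisor computations of
\cite[Section~2]{WY}. The rank conditions displayed in the introduction of
\cite{WY}, read literally, define our $X_{w^{-1}}$. So Theorem~\ref{thm:main}
holds under either reading.

\subsection{Adjacent occurrences suffice}
Section~\ref{sec:suff} uses (II) only for occurrences whose $1$ and $5$ are in
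adjacent positions. Theorem~\ref{thm:main} thus remains true if only those
occurrences are forbidden, in agreement with \cite{Ulf}.

\subsection{$\mathbb{Q}$-Gorenstein Schubert varieties}
Suppose that some positive power of $\omega_U$ extends to a line bundle on
$X_w$. The first paragraph of the proof of Proposition~\ref{prop:rank} then
produces a rational-valued $h$ with $h(j)-h(i)=1$ on all covers, and
$\lfloor h\rfloor$ is a rank function. This recovers the observation in
\cite[Section~3.2]{WY} that a $\mathbb{Q}$-Gorenstein $X_w$ is Gorenstein.

\end{document}
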